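\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KG}{\mathrm{KG}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Kriz}{K\v{r}\'{\i}\v{z}}

\title{A counting proof of the alternation bound\\ for Kneser hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alishahi and Hajiabolhassan proved that
$\chi(\KG^r(\F))\ge (n-\alt_r(\F))/(r-1)$ for every $r\ge2$ and every family
$\F$ of nonempty subsets of $[n]$. This contains the theorems of Lov\'asz,
Alon--Frankl--Lov\'asz, Dol'nikov and \Kriz. We prove it from scratch in under
two pages. The $\Z_p$-Tucker lemma, and the topology or chain complexes behind
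it, are replaced by one explicit signed sum, which three elementary
observations show to be congruent to $\pm p$ modulo $p^2$.
\end{abstract}

\section{Introduction}

Let $\F$ be a family of nonempty subsets of $[n]=\{1,\dots,n\}$, and let
$r\ge2$. The \emph{Kneser hypergraph} $\KG^r(\F)$ has vertex set $\F$, and its
edges are the sets of $r$ pairwise disjoint members. Its chromatic number
$\chi(\KG^r(\F))$ is thus the least $t$ such that $\F=\F_1\cup\dots\cup\F_t$,
where no $\F_i$ has $r$ pairwise disjoint members.

A \emph{word} on a linearly ordered finite set $V$ is a function $X$ from a
subset of $V$, its set of \emph{positions}, to an alphabet. Its \emph{length}
$|X|$ is the number of positions, and its \emph{classes} are the sets
$X^{-1}(a)$. We write $X\subset Y$ if $X$ is a restriction of $Y$. A word is
read from left to right, skipping the unused points of $V$. It is
\emph{alternating} if any two consecutive letters differ, and
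\emph{$\F$-free} if no class contains a member of $\F$.

For each ordering of $[n]$, take the greatest length of an $\F$-free
alternating word over an alphabet of $r$ letters. The minimum over all
orderings is the \emph{alternation number} $\alt_r(\F)$. This agrees with the
definition in \cite{AH} by longest alternating subsequences, because every
restriction of a free word is free.

\begin{theorem}[Alishahi and Hajiabolhassan {\cite[Theorem 1]{AH}}]\label{thm:AH}
For every $r\ge2$ and every family $\F$ of nonempty subsets of $[n]$,
\[
\chi(\KG^r(\F))\ \ge\ \frac{n-\alt_r(\F)}{r-1}.
\]
\end{theorem}

We prove it in the following form. Theorem~\ref{thm:AH} follows by taking an
optimal colouring and an ordering that attains $\alt_r(\F)$.

\begin{theorem}\label{thm:word}
Let $r\ge2$, and let $V$ be a linearly ordered finite set. Let
$\F=\F_1\cup\dots\cup\F_t$ be a family of nonempty subsets of $V$, where no
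$\F_i$ has $r$ pairwise disjoint members. Then some $\F$-free alternating word
over $r$ letters omits at most $(r-1)t$ points of $V$.
\end{theorem}

\paragraph{Previous proofs.}
Theorem~\ref{thm:AH} strengthens the colourability defect bound of Dol'nikov
\cite{Dol} and \Kriz\ \cite{Kriz}, which is Theorem~\ref{thm:word} without the
word ``alternating''. If $\F$ consists of all $k$-sets, a free word has length
at most $r(k-1)$, and one obtains the lower bounds of Lov\'asz \cite{Lov} and
of Alon, Frankl and Lov\'asz \cite{AFL}.

The proof in \cite{AH} follows the method of Matou\v{s}ek \cite{Mat04}, Ziegler
\cite{Zie} and Meunier \cite{Meu11}. For prime $r$ it builds a labelling and
quotes the $\Z_p$-Tucker lemma. Two further lemmas treat composite $r$. The
later proofs that we know of, given in the course of generalizations
\cite{HM,Meu14}, quote the same lemma or the $\Z_q$-Fan lemma. The
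$\Z_p$-Tucker lemma remains the standard tool in current work \cite{AJS}.

Most of the difficulty lies in these quoted lemmas. For $p=2$ there are
elementary path-following proofs (see \cite{Mat04}). For general $p$ the
available proofs use Dold's theorem \cite{Dold}, or chain maps, barycentric
subdivisions and Lefschetz numbers \cite{Zie}, or resolutions of the cyclic
group \cite{HSSZ}, or discrete Morse theory and a Hopf trace formula \cite{MP};
see also \cite{CD}. The short proofs of the weaker Dol'nikov--\Kriz\ bound also
quote a substantial theorem: Dold's theorem in \cite{Mat02}, the topological
Tverberg theorem in \cite{Fri}, and the consensus division theorem in
\cite{Hav}.

\paragraph{What is new.}
Sections~\ref{sec:chain} and~\ref{sec:proof} prove Theorem~\ref{thm:word} for
all $r$ and quote nothing. They use no topology, simplicial or chain complexes,
or linear algebra. Even so, they are shorter than the part of the proof in
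\cite{AH} that remains after the $\Z_p$-Tucker lemma has been granted. There are
two simplifications.
\begin{enumerate}
\item The main one is the proof of Lemma~\ref{lem:chain}, by a one-step
recurrence for an explicit sum of integers. The \emph{statement} of the lemma is
known. It is the $\Z_q$-Fan lemma (\cite{Fan} for $q=2$; see \cite{HSSZ} and
\cite[Lemma 1]{Meu14}) for the labelling $X\mapsto(s(X),|X|)$. To our knowledge
the proof is new.
\item This special case is enough. Each word receives just one letter, with no
numerical label and no threshold, and alternating subsequences are never
compared. The required alternating word is a member of the chain that the lemma
produces.
\end{enumerate}
The use of first letters and extreme colours as signs comes from
\cite{Mat04,Zie,Meu11,AH}. The passage to composite $r$ is the usual product
argument \cite{AFL,Kriz,Zie,AH}, which takes only a few lines in the form of
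Theorem~\ref{thm:word}. Section~\ref{sec:more}, which is not needed for the main
proof, recovers three further results of \cite{AH} and extends one of them from
primes to all $r$.

\section{A signed sum}\label{sec:chain}

For a word $X$ over $\Z_q=\Z/q\Z$, let $X+1$ be the word obtained by adding $1$
to every letter.

\begin{lemma}\label{lem:chain}
Let $q\ge2$ and $n\ge1$. Suppose that every nonempty word $X$ on $[n]$ over
$\Z_q$ is given a value $s(X)\in\Z_q$, and that $s(X+1)=s(X)+1$ for all $X$.
Then there are words $X_1\subset\dots\subset X_n$, with $|X_k|=k$, such that
$s(X_k)\ne s(X_{k+1})$ for $1\le k<n$.
\end{lemma}

\begin{proof}
Let $1\le m\le n$. Given a word $x=(x_1,\dots,x_m)\in\Z_q^m$ and a permutation
$\sigma$ of $[m]$, let $X_k$ be the restriction of $x$ to
$\{\sigma(1),\dots,\sigma(k)\}$, and put $w_k=s(X_k)$. Let $\delta(a,b)$ be the
integer $1$ if $a=b$ and $0$ otherwise, and put
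\[
d_k=\delta(x_k,w_k)-\delta(x_k,w_{k+1})\qquad(1\le k<m).
\]
For a rational-valued expression $f$ in the $x_k$ and $w_k$, write
\[
\langle f\rangle_m=\sum_{x\in\Z_q^m}\ \sum_{\sigma\in S_m}\sgn(\sigma)\,f,
\qquad\text{and set}\qquad A_m=\langle d_1\cdots d_{m-1}\rangle_m\in\Z .
\]
If $w_k=w_{k+1}$ then $d_k=0$. So any nonzero term of $A_n$ gives the required
chain, and it suffices to show that $A_n\neq0$. Since $A_1=q$, this follows from
\begin{equation}\label{eq:rec}
A_{m+1}\equiv-A_m\pmod{q^2}\qquad(1\le m<n).
\end{equation}
To prove \eqref{eq:rec}, put $D=d_1\cdots d_{m-1}$.

\smallskip
\emph{Step 1: swap.} We have $\langle Dg\rangle_{m+1}=0$ whenever $g$ depends
only on $x$. Indeed, expand $D$ into products of $m-1$ deltas. Each product
omits one of $w_1,\dots,w_m$, say $w_\ell$. Exchanging $\sigma(\ell)$ and
$\sigma(\ell+1)$ reverses $\sgn(\sigma)$ and changes no $w_k$ other than
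$w_\ell$, so the contributions of this product cancel in pairs.

In $A_{m+1}=\langle Dd_m\rangle_{m+1}$, the term $\delta(x_m,w_{m+1})$ of $d_m$
depends only on $x$, because $w_{m+1}=s(x)$. We may therefore replace it by the
constant $1/q$:
\begin{equation}\label{eq:centre}
A_{m+1}=\bigl\langle d_1\cdots d_{m-1}\,
\bigl(\delta(x_m,w_m)-\tfrac1q\bigr)\bigr\rangle_{m+1}.
\end{equation}

\emph{Step 2: sum over the letter added last.} In \eqref{eq:centre}, fix
$\sigma$, let $j=\sigma(m+1)$, and sum over $x_j$ first. None of
$w_1,\dots,w_m$ depends on $x_j$. If $j\le m$, then $x_j$ occurs only in the
$j$th of the $m$ factors, and this factor sums to $1-1=0$. If $j=m+1$, then
$x_j$ does not occur at all, and $\sigma$ restricts to a permutation of $[m]$ of
the same sign. Hence
\[
A_{m+1}=q\,\bigl\langle D\,\bigl(\delta(x_m,w_m)-\tfrac1q\bigr)\bigr\rangle_m
=q\,\bigl\langle D\,\delta(x_m,w_m)\bigr\rangle_m-A_m .
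\]

\emph{Step 3: shift.} Replacing $x$ by $x+1$ adds $1$ to every $x_k$ and every
$w_k$, so it changes none of the deltas. All orbits of this shift have size $q$.
Therefore $q$ divides the integer $\langle D\,\delta(x_m,w_m)\rangle_m$, which
proves \eqref{eq:rec}.
\end{proof}

\section{Proof of Theorem~\ref{thm:word}}\label{sec:proof}

We use induction on $r$. The empty word settles the case $V=\emptyset$, so
assume that $V=[n]$ with $n\ge1$.

\paragraph{Prime $r$.}
Take $\Z_r$ as the alphabet. If a nonempty word $X$ is $\F$-free, let $s(X)$ be
its first letter. Otherwise let $i(X)$ be the largest $i$ such that some class
of $X$ contains a member of $\F_i$, and let $J(X)$ be the set of letters whose
classes contain a member of $\F_{i(X)}$. The classes are disjoint, so
$1\le|J(X)|\le r-1$. We can therefore let $s(X)$ be the average of $J(X)$ in the
field $\Z_r$:
\[
s(X)=|J(X)|^{-1}\sum_{a\in J(X)}a .
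\]
In both cases $s(X+1)=s(X)+1$. Take $X_1\subset\dots\subset X_n$ from
Lemma~\ref{lem:chain}, and let $X_0$ be the empty word. The free words in this
chain form an initial segment $X_0,\dots,X_m$. We claim that $X_m$ is the word
we want.

For $1\le k<m$, the first letters of $X_k$ and $X_{k+1}$ differ. So each new
letter is placed at the front and differs from the letter that follows it.
Hence $X_m$ is alternating.

For $m<k<n$ we have $i(X_k)\le i(X_{k+1})$. If equality holds, then
$J(X_k)\subseteq J(X_{k+1})$, and the inclusion is strict because the averages
differ. So the pairs $\bigl(i(X_k),|J(X_k)|\bigr)\in[t]\times[r-1]$, for
$m<k\le n$, increase strictly in lexicographic order. Hence $n-m\le(r-1)t$.

\paragraph{Composite $r$.}
Write $r=ab$ with $a,b\ge2$. Let $\G_i$ consist of all unions of $b$ pairwise
disjoint members of $\F_i$. No $\G_i$ has $a$ pairwise disjoint members. By
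induction, all but at most $(a-1)t$ points of $V$ can be split into classes
$V_1,\dots,V_a$ that contain no member of any $\G_i$. Thus no $\F_i$ has $b$
pairwise disjoint members inside one $V_j$. By induction again, each $V_j$
carries an $\F$-free alternating word $Y_j$ over $[b]$ that omits at most
$(b-1)t$ points of $V_j$.

Give each position $v$ of $Y_j$ the letter $(j,Y_j(v))\in[a]\times[b]$. The
resulting word is $\F$-free and omits at most $(a-1)t+a(b-1)t=(r-1)t$ points.
Two of its consecutive positions either lie in different sets $V_j$ or are
consecutive positions of one $Y_j$. In both cases their letters differ, so the
word is alternating. \qed

\section{Remarks and consequences}\label{sec:more}

\paragraph{The origin of the sum.}
If $s(X)$ is the last letter of $X$, then only the identity permutation
contributes to $A_n$, and $A_n=q(q-1)^{n-1}$ counts the alternating words of
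length $n$. The proof of Lemma~\ref{lem:chain} shows that every admissible $s$
gives the same value modulo $q^2$. The sum was suggested by the Lefschetz number
arguments of Dold \cite{Dold} and Ziegler \cite{Zie}, in which
$\langle\prod_k\delta(x_k,w_k)\rangle_m$ would be the trace of a chain map.
Taking the differences $d_k$ makes every unwanted chain contribute zero.

\paragraph{Colourful bipartite subgraphs.}
Let $r=2$. Take any proper colouring of $\KG^2(\F)$ and an ordering that attains
$\alt_2(\F)$. In the prime case above, each $J(X_k)$ is then a single letter. So
$X_{m+1},\dots,X_n$ supply $n-m\ge n-\alt_2(\F)$ members of $\F$ whose colours
increase strictly and which lie alternately in the two classes of $X_n$. They
form a balanced complete bipartite subgraph whose colours are distinct and
alternate between the sides. This is \cite[Theorem 5]{AH}.

\paragraph{Higher alternation numbers.}
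Let $\F|_X$ consist of the members of $\F$ that lie in a class of $X$. Define
$\alt_r(\F,i)$ like $\alt_r(\F)$, with ``$X$ is $\F$-free'' replaced by
``$\chi(\KG^r(\F|_X))\le i-1$''. The next bound is proved for prime $r$ in
\cite[Lemma 1]{AH}.

\begin{corollary}
Let $r\ge2$, $t=\chi(\KG^r(\F))$ and $1\le i\le t+1$. Then
\[
t\ \ge\ \frac{n-\alt_r(\F,i)}{r-1}+i-1 .
\]
\end{corollary}

\begin{proof}
Take colour classes $\F_1,\dots,\F_t$ and any ordering of $[n]$.
Theorem~\ref{thm:word}, applied to $\F_i,\dots,\F_t$, gives an alternating word
$X$ with $|X|\ge n-(r-1)(t-i+1)$ and
$\F|_X\subseteq\F_1\cup\dots\cup\F_{i-1}$. Hence
$\alt_r(\F,i)\ge n-(r-1)(t-i+1)$.
\end{proof}

\paragraph{Multiple Kneser graphs.}
For completeness we derive the principal application in \cite{AH}, by a
condensed form of the count given there. Let $P_1,\dots,P_h$ partition $[n]$,
and take integers $1\le c_j\le|P_j|$ and $1\le k\le\sum_jc_j$. Let $\F$ consist
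of the $k$-sets that have at most $c_j$ points in each $P_j$. Put
$f_j=\min(|P_j|,2c_j)$ and
\[
M=\max\Bigl\{2k-1+\sum_{j\in I}(|P_j|-f_j)\ :\ I\subseteq[h],\
\sum_{j\in I}f_j\le2k-1\Bigr\}.
\]

\begin{corollary}[{\cite[Theorem 2]{AH}}]
For this family, $\chi(\KG^2(\F))=\max\{1,\,n-M+1\}$.
\end{corollary}

\begin{proof}
Order $[n]$ so that each $P_j$ is an interval. Let $X$ be a free alternating
word over two letters, and let these occur $a_j$ and $b_j$ times in $P_j$. Since
$X$ is free, both $\sum_j\min(c_j,a_j)$ and $\sum_j\min(c_j,b_j)$ are at most
$k-1$. Since $|a_j-b_j|\le1$, adding gives $\sum_j\min(2c_j,a_j+b_j)\le2k-2$.
Let $I=\{j:a_j+b_j>2c_j\}$. Then $f_j=2c_j$ for $j\in I$, so
$\sum_{j\in I}f_j\le2k-2$ and
\[
|X|\le2k-2+\sum_{j\in I}(|P_j|-f_j)\le M-1 .
\]
Theorem~\ref{thm:AH} gives $\chi\ge n-M+1$. Also $\chi\ge1$, because
$\F\ne\emptyset$.

For the upper bound, let $I$ attain $M$ and put $U=\bigcup_{j\in I}P_j$. Then
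$M-|U|=2k-1-\sum_{j\in I}f_j\ge0$, so we can choose $T$ with
$U\subseteq T\subseteq[n]$ and $|T|=\min(n,M)$. Two members of $\F$ inside $T$
cover at most $\sum_{j\in I}f_j+|T\setminus U|\le2k-1$ points, so they
intersect. Give all members inside $T$ one colour, and colour every other member
by its least point outside $T$. This is a proper colouring with at most
$n-|T|+1=\max\{1,n-M+1\}$ colours.
\end{proof}

\end{document}
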